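\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Hex}{Running example: intermediate logics}
\newtheorem*{Lex}{Linearly ordered congruences}
\newtheorem*{Mex}{Modal logics of height two}
\newtheorem*{Gex}{Logics of graphs}

\newcommand{\V}{\mathcal{V}}
\newcommand{\SI}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\MT}{\underset{\sim}{\mathbf{M}}}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Deciding Unification Types Using Natural Dualities}
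\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the unification type of the variety generated by a finite algebra, provided that this variety is arithmetical and has the congruence extension property. We also show that the type is never infinitary. This solves the classification problem for all tabular intermediate logics, all tabular normal modal logics (with finitely many modalities, transitive or not), and all tabular commutative substructural logics. The method replaces the dual of a free algebra by a surjective image of bounded size, and succeeds precisely when certain finite spaces can be unfolded into forests. The case studies include the tabular logics of commutative residuated chains, which are all unitary.
\end{abstract}

\maketitle

\section{Introduction}

A unifier of a formula is a substitution that turns it into a theorem. Unifiers became a central tool in the study of admissible rules with the work of Ghilardi~\cite{Ghi99,Ghi00}, who showed that in intuitionistic logic and several transitive modal logics, the unifiers of a formula are all instances of finitely many of them. Such logics are called finitary, or unitary if one unifier always suffices. Other logics are nullary: some formula has no minimal complete set of unifiers. The modal logic $\mathsf K$ is an example~\cite{Jer15}. The remaining possibility, that minimal complete sets exist but are sometimes infinite, is called infinitary.

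One might expect the type to be easy to determine for a tabular logic, that is, the logic of a finite algebra. This has not proved to be so. Ghilardi~\cite{Ghi04} found tabular intermediate logics that are not finitary, and gave some necessary and some sufficient conditions. Dzik, Kost, and Wojtylak characterised finitary unification for locally tabular transitive modal logics~\cite{DKW22} and intermediate logics~\cite{DKW}, and showed that the latter are never infinitary. Their criterion quantifies over all numbers of variables and all substitutions, and they apply it to small frames by separate arguments. The resulting picture is irregular: for instance, two finitary logics can have a nullary intersection. In~\cite{DKW} they remark that they cannot separate the finitary logics from the nullary ones. To our knowledge, no procedure for deciding the type of a tabular logic has been known, even for intermediate logics.

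Here we provide such a procedure. It applies to every finite algebra that generates an arithmetical variety with the congruence extension property. All finite Heyting algebras, polymodal algebras, and commutative residuated lattices are of this kind (for the last, see~\cite{GJKO}). We prove that the variety is unitary or finitary if it satisfies a decidable \emph{forest condition}, and nullary otherwise (Theorem~\ref{thm:main}).

Our starting point is the Test Spaces Method of Cabrer, Freisberg, Metcalfe, and Priestley~\cite{CFMP}. To check admissibility, they look for a small surjective image of the dual of a free algebra, instead of a small subalgebra of the free algebra itself. We use the same move for a different purpose. Given a unifier in arbitrarily many variables, we construct an image of the dual space whose size does not depend on that number, and ask whether it retains enough of the lifting property of the free algebra. Three further ideas are borrowed. The treatment of unifiers through projectivity and one-step extensions is due to Ghilardi~\cite{Ghi97,Ghi04}. The separation of unitary from finitary varieties follows Ghilardi and Sacchetti~\cite{GS04}. The connection between finite universal structures and trees, and its proof by sparse hypergraphs, come from the theory of graph homomorphisms~\cite{FV98,NT00}.

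\section{Unification algebraically}\label{sec:alg}

Throughout, $\M$ is a finite algebra in a finite language, $k=|M|\geq2$, and $\V=\HSP(\M)$. We assume that $\V$ is arithmetical (congruence distributive and congruence permutable) and has the congruence extension property. From now on, \emph{algebra} means finite member of $\V$, and we use the same letter for an algebra and its universe.

By J\'onsson's Lemma, the subdirectly irreducible members of $\V$ are quotients of subalgebras of $\M$. Let $\SI$ contain one copy of each. For $S\in\SI$, let $\mu_S$ be the least non-zero congruence, let $S^-=S/\mu_S$, and let $\partial\colon S\onto S^-$ be the quotient map. A homomorphism $g\colon A\to S^-$ \emph{lifts} if $g=\partial\ell$ for some $\ell\colon A\to S$. We use the following standard facts (see~\cite{BS81,KP01}).
\begin{enumerate}
\item[(A1)] Meet-irreducible congruences are meet-prime, and every congruence of $A\times B$ is a product congruence.
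\item[(A2)] The image of $A$ in $A/\theta\times A/\eta$ is the fibre product over $A/(\theta\vee\eta)$. More generally, if $(a_i,a_j)\in\theta_i\vee\theta_j$ for all $i,j$, then some $a$ satisfies $(a,a_i)\in\theta_i$ for all $i$.
\item[(A3)] If $R$ is a subalgebra of $S\in\SI$, then every non-zero congruence of $R$ contains the restriction of $\mu_S$ to $R$.
\end{enumerate}
The last of these is our only use of congruence extension.

Call $S\in\SI$ \emph{critical} if $\partial$ maps no proper subalgebra of $S$ onto $S^-$. In this case $\id_{S^-}$ does not lift, and every lift of a surjection onto $S^-$ is surjective.

\begin{lem}\label{lem:crit}
Let $S\in\SI$ and $g\colon A\to S^-$. Either $g$ lifts, or $S$ has a subalgebra $R$, isomorphic to a critical member of $\SI$, such that $\partial$ induces an isomorphism $R^-\cong g(A)$.
\end{lem}
\begin{proof}
Take $R$ minimal with $\partial(R)=g(A)$. If $\partial$ is injective on $R$, then $g$ lifts. Otherwise, by (A3), the restriction of $\mu_S$ is the least non-zero congruence of $R$, and $R$ is critical by minimality.
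\end{proof}

A \emph{unifier} of an algebra $A$ is a homomorphism $u\colon A\to P$ with $P$ projective in $\V$. It is \emph{more general} than a unifier $v$ if $v=wu$ for some homomorphism $w$. A set of unifiers is \emph{complete} if every unifier is less general than one of its members. The variety is \emph{nullary} if some algebra has no minimal complete set. Otherwise it is \emph{unitary} if all minimal complete sets have at most one member, \emph{finitary} if they are finite but it is not unitary, and \emph{infinitary} in the remaining case. By~\cite{Ghi97}, this is the usual unification type, with substitutions compared on the variables of the problem. Note that the members of a minimal complete set are maximal in the generality preorder.

\begin{Hex}
Finite Heyting algebras are the algebras of upsets of finite posets, and their homomorphisms correspond to p-morphisms. The members of $\SI$ correspond to the rooted frames of the logic. If $S$ corresponds to $F$, then $S^-$ corresponds to the \emph{base} of $F$, obtained by deleting the root, and $S$ is critical exactly when this base is not rooted.

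Let the \emph{fork} be a root with two maximal points above it. Following~\cite{DKW}, let $G_2$ have as its base a fork and an isolated point, and let $G_3$ have as its base a two-element chain and an isolated point. The logic of $G_2$ is known to be finitary and that of $G_3$ nullary. We shall see why they differ.
\end{Hex}

\section{Natural dualities}\label{sec:dual}

We need a multisorted duality of the kind described in~\cite[Chapter~7]{CD98}, at the finite level only. As we also use structures that are not dual spaces of algebras, we give the proofs.

An \emph{arrow} is a surjective homomorphism between members of $\SI$. The alter ego $\MT$ has the members of $\SI$ as its sorts and the arrows as unary operations. A \emph{space} $Z$ consists of disjoint finite sets $Z_S$ of points of \emph{sort} $S\in\SI$, with a map $z\mapsto fz$ from $Z_S$ to $Z_{S'}$ for each arrow $f\colon S\onto S'$. We require that $\id\,z=z$, that $g(fz)=(gf)z$, and that automorphisms act freely: $\alpha z=z$ implies $\alpha=\id$. The points $\alpha z$ form the \emph{orbit} of $z$, and the points $fz$ with $f$ not injective are its \emph{proper images}.

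Morphisms are maps preserving sorts and commuting with arrows. The subspace generated by $z$ is denoted by $\gen z$. A space is \emph{small} if it is generated by at most $k$ points. Up to isomorphism there are finitely many small spaces.

The morphisms $Z\to\MT$ form an algebra $\E(Z)$ under pointwise operations, with an evaluation homomorphism $\ev_z\colon\E(Z)\to S$ for each $z\in Z_S$. A morphism $q\colon T\to Z$ induces a homomorphism $\E(q)\colon\E(Z)\to\E(T)$. For an algebra $A$, the space $\D(A)$ has the surjections $A\onto S$ as its points of sort $S$, with arrows acting by composition. In particular, $\D(S)$ is freely generated by $\id_S$: morphisms $\D(S)\to Z$ correspond to points of $Z_S$.

\begin{prop}\label{prop:dual}
For every algebra $A$, evaluation is an isomorphism $A\to\E\D(A)$.
\end{prop}
\begin{proof}
It is injective because $A$ is a subdirect product of members of $\SI$. Given $\varphi\in\E\D(A)$, choose $a_x\in A$ with $x(a_x)=\varphi(x)$ for each $x\in\D(A)$. If $z\in\D(A)$ and $\ker z\supseteq\ker x\vee\ker y$, then $z=fx=f'y$ for some arrows $f,f'$, so $z(a_x)=\varphi(z)=z(a_y)$. Hence $(a_x,a_y)\in\ker x\vee\ker y$, and (A2) yields $a$ with $x(a)=\varphi(x)$ for all $x$.
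\end{proof}

\begin{prop}\label{prop:attach}
Let $Y$ be a subspace of $Z$, and let $z_1,\dots,z_r$, of sorts $S_1,\dots,S_r$, represent the orbits of $Z\setminus Y$. Suppose that all their proper images lie in $Y$. Then there are homomorphisms $g_i\colon\E(Y)\to S_i^-$ such that restriction and evaluation give an isomorphism
\[
\E(Z)\cong\{(b,s_1,\dots,s_r)\in\E(Y)\times S_1\times\dots\times S_r\mid g_i(b)=\partial s_i\text{ for all }i\}.
\]
\end{prop}
\begin{proof}
The non-injective arrows $f$ out of $S_i$ form a copy of $\D(S_i^-)$. For $b\in\E(Y)$, the map $f\mapsto b(fz_i)$ is therefore evaluation at a unique $g_i(b)\in S_i^-$, by Proposition~\ref{prop:dual}. The value $s_i$ at $z_i$ of any extension of $b$ satisfies $\partial s_i=g_i(b)$. Conversely, such values define an extension by $\alpha z_i\mapsto\alpha(s_i)$, as automorphisms act freely.
\end{proof}

Adding orbits in order of the sizes of their sorts, we see that the restriction $\E(Z)\to\E(Y)$ is surjective for every subspace $Y$. Every surjection $C\onto B$ is such a restriction, with $Y=\D(B)$ regarded as a subspace of $Z=\D(C)$. It is therefore a composite of projections
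\begin{equation}\label{eq:step}
\tag{$\dagger$} B'\times_{S^-}S\onto B',
\end{equation}
in which the other projection, to $S$, is also surjective. With Lemma~\ref{lem:crit}, this shows that $P$ is projective if and only if every surjection $P\onto S^-$ with $S$ critical lifts.

\begin{prop}\label{prop:small}
Every congruence of $\E(Z)$ with at most $k$ classes is the kernel of the restriction to a small subspace.
\end{prop}
\begin{proof}
Such a congruence is a meet of at most $k$ meet-irreducible ones. So it suffices to show that each meet-irreducible $\theta$ equals some $\ker\ev_z$, which is the kernel of the restriction to $\gen z$. By (A1), $\theta\supseteq\ker\ev_z$ for some $z$. Choose $z$ with a sort of least size. If the inclusion is strict, then by (A3), $\theta$ contains $\ker(\partial\,\ev_z)$. This is the meet of the $\ker\ev_{z'}$ over the proper images $z'$ of $z$, so (A1) contradicts the choice of $z$.
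\end{proof}

\begin{Hex}
For Heyting algebras, the orbits of a space $Y$ form a poset $|Y|$, in which each orbit lies below those of its proper images, and $\E(Y)$ is the algebra of upsets of $|Y|$. The sort of an orbit is a rooted frame that maps onto the upset generated by that orbit, preserving depth. This map need not be injective. For example, a point whose sort is the fork may have its two proper images equal, so that it generates a two-element chain in $|Y|$.
\end{Hex}

\section{The forest condition}\label{sec:forest}

Fix a critical $S\in\SI$. A \emph{marked algebra} is an algebra $B$ together with a homomorphism $S^-\to B$, and a \emph{marked homomorphism} is one that commutes with the markings. We say that $B$ \emph{forces} $S$ if there are a surjection $C\onto B$ and a homomorphism
\[
\ell\colon S^-\times_BC\to S\qquad\text{with}\qquad\partial\ell(s,c)=s.
\]
For example, $S^-$, marked by the identity, forces $S$: take $C=S$.

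\begin{lem}\label{lem:force}
Let $B$ and $B'$ be marked algebras.
\begin{enumerate}
\item[\rm(a)] If there is a marked homomorphism $B\to B'$ and $B'$ forces $S$, then so does $B$.
\item[\rm(b)] If $B$ forces $S$, then some quotient $B_0$ of $B$ forces $S$ by means of a surjection $S'\onto B_0$ with $S'\in\SI$. In particular, $|B_0|\leq k$.
\end{enumerate}
Consequently, it is decidable whether $B$ forces $S$.
\end{lem}
\begin{proof}
(a) Given $C'\onto B'$, put $C=B\times_{B'}C'$. Then $C\onto B$ and $S^-\times_BC\cong S^-\times_{B'}C'$.

(b) Take $C$ and $\ell$ as in the definition. As $S$ is critical, $\ell$ is surjective and does not factor through the first projection. By (A1), it factors through the map $(s,c)\mapsto x(c)$ for some $x\colon C\onto S'$ with $S'\in\SI$. Let $B_0$ be the quotient of $C$ by the join of $\ker x$ and $\ker(C\onto B)$. By (A2), the map $(s,c)\mapsto(s,x(c))$ is onto $S^-\times_{B_0}S'$. Hence $\ell$ induces the required homomorphism on this algebra.
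\end{proof}

A space is a \emph{gluing} of two subspaces if it is their union, and their intersection is empty or generated by one point. \emph{Forests} are the spaces built from $\emptyset$ and copies of the spaces $\D(S')$, $S'\in\SI$, by repeated gluing. Every point of a forest generates a copy of some $\D(S')$. Two forests can therefore be glued at any two points of the same sort.

A \emph{shape} for $S$ is a small space $Y$ with an isomorphism $\E(Y)\cong S^-$, which we treat as an identification. A \emph{space over} $Y$ is a space $T$ with a morphism $q\colon T\to Y$. The algebra $\E(T)$ is then marked by $\E(q)$. We can now state our criterion.

\begin{quote}
\textbf{Forest condition.} For every critical $S\in\SI$ and every shape $Y$ for $S$, there is a forest $T$ over $Y$ such that $\E(T)$ forces $S$.
\end{quote}

Let $\K(Y)$ be the set of small subspaces of forests over $Y$, taken up to isomorphism over $Y$.

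\begin{prop}\label{prop:compute}
The finite set $\K(Y)$ is computable. There is a forest $T$ over $Y$ such that $\E(T)$ forces $S$ if and only if $\E(K)$ forces $S$ for some $K\in\K(Y)$.
\end{prop}
\begin{proof}
The second claim follows from Lemma~\ref{lem:force} and Proposition~\ref{prop:small}. For the first, start with $\emptyset$ and the small subspaces of the spaces $\D(S')$ over $Y$. Repeatedly add all small subspaces of gluings, over $Y$, of two spaces already listed. This process stabilises. It lists only members of $\K(Y)$, since a gluing of subspaces of two forests is a subspace of a gluing of those forests.

Conversely, let $K$ be a small subspace of a gluing of forests $T_1,T_2$ whose small subspaces are all listed. If the generators of $K$ all lie in one $T_i$, then $K$ is listed. Otherwise each $T_i$ contains at most $k-1$ of them. Together with a generator of $T_1\cap T_2$, if there is one, they generate a small subspace $K_i$ of $T_i$. Then $K$ is a subspace of a gluing of $K_1$ and $K_2$, and so is listed.
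\end{proof}

\begin{Hex}
For Heyting algebras, $\E(T)$ forces $S$ if and only if
\begin{itemize}
\item[$(*)$] the base of some rooted frame of the logic has a p-morphism to $|T|$ whose composite with $|T|\to|Y|$ is surjective.
\end{itemize}
Indeed, $C$ corresponds to a poset $W$ having $|T|$ as an upset, and $S^-\times_{\E(T)}C$ to the result of replacing $|T|$ by $|Y|$ in $W$. Since $|Y|$ is not rooted, $\ell$ exists just when some point of $W\setminus|T|$ has its strict upset contained in $|T|$ and mapped onto $|Y|$.
\end{Hex}

\section{Test spaces for unifiers}\label{sec:test}

Let $u\colon A\to P$ be a unifier and let $Z=\D(P)$. We identify $P$ with $\E(Z)$. Our test spaces will be quotients of $Z$ whose sizes do not depend on $P$.

Choose a representative of each orbit, and let $\nu(z)$ be the automorphism that sends the representative of the orbit of $z$ to $z$. For points $z,z'$ of the same sort, define:
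\begin{itemize}
\item $z\equiv_0z'$ if $zu=z'u$, and $\nu(fz)=\nu(fz')$ for all arrows $f$ out of that sort;
\item $z\equiv_{i+1}z'$ if, for all such $f$ and all arrows $g$ with the same codomain as $f$, the sets $\{w\mid gw=fz\}$ and $\{w\mid gw=fz'\}$ meet the same $\equiv_i$-classes.
\end{itemize}
Each $\equiv_i$ is preserved by arrows, and $\equiv_{i+1}$ refines $\equiv_i$ (take $f=g=\id$). Distinct points of an orbit are separated by $\nu$. Hence $Z/{\equiv_i}$ is a space, and its size is bounded by a computable function of $i$ and $|A|$. Moreover, $u$ factors as
\[
A\xrightarrow{\ u_i\ }\E(Z/{\equiv_i})\hookrightarrow P,\qquad u_i(a)([z])=z(u(a)).
\]
The next lemma says that forests in a test space can be found in $Z$ itself, with a bounded loss of precision.

\begin{lem}\label{lem:realise}
For each forest $T$ there is a number $\rho(T)$, independent of $u$, with the following property. Let $j\geq i+\rho(T)$ and let $q\colon T\to Z/{\equiv_j}$ be a morphism. Then there is a morphism $h\colon T\to Z$ such that each $h(x)$ is $\equiv_i$-equivalent to the members of $q(x)$. Moreover, given $t\in T$ and $z\in q(t)$, we can require that $h(t)=z$.
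\end{lem}
\begin{proof}
The case $T=\emptyset$ is trivial. For $T=\D(S)$, put $\rho(T)=1$. Here $t$ is an arrow $g$. Choose $w\in q(\id_S)$. Then $gw\equiv_{i+1}z$, so some $w'\equiv_iw$ satisfies $gw'=z$. Let $h(\id_S)=w'$.

For a gluing of $T_1$ and $T_2$, put $\rho(T)=\rho(T_1)+\rho(T_2)$. Suppose that $t\in T_1$. First obtain $h_1$ on $T_1$ with $h_1(t)=z$, with $i+\rho(T_2)$ in place of $i$. Then apply the claim for $T_2$ to the composite $T_2\to Z/{\equiv_{i+\rho(T_2)}}$ to obtain $h_2$. If $T_1\cap T_2=\gen x$, require that $h_2(x)=h_1(x)$. Then $h=h_1\cup h_2$ is as desired.
\end{proof}

\begin{prop}\label{prop:test}
Suppose that the forest condition holds. There is a number $\rho$, independent of $u$, such that $gu_\rho$ lifts for every $S\in\SI$ and every homomorphism $g\colon\E(Z/{\equiv_\rho})\to S^-$.
\end{prop}
\begin{proof}
For each of the finitely many pairs of a critical algebra and a shape, fix a forest $T$ as in the forest condition. Let $\rho$ bound all the $\rho(T)$.

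By Lemma~\ref{lem:crit}, we may assume that $S$ is critical and $g$ is surjective. By Proposition~\ref{prop:small}, $g$ is then the restriction to a small subspace $Y$ of $Z/{\equiv_\rho}$, which is thereby a shape for $S$. Take the chosen forest $q\colon T\to Y$, with $C\onto\E(T)$ and $\ell$ witnessing that $\E(T)$ forces $S$. Lemma~\ref{lem:realise}, with $i=0$, gives $h\colon T\to Z$ such that
\[
\E(h)\,u=\E(q)\,g\,u_\rho .
\]
As $P$ is projective, $\E(h)$ factors through $C\onto\E(T)$ by some $w\colon P\to C$. The pair $(gu_\rho,wu)$ maps $A$ into $S^-\times_{\E(T)}C$, and its composite with $\ell$ is a lift of $gu_\rho$.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose that the forest condition holds. For every algebra $A$, one can compute $n$ such that the homomorphisms from $A$ to the free algebra $F$ on $n$ generators form a complete set of unifiers.
\end{prop}
\begin{proof}
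Let $u\colon A\to P$ be a unifier. Applying Proposition~\ref{prop:test} $k$ times, we factor $u$ as
\[
A=A_0\to A_1\to\dots\to A_k\to P,
\]
so that every composite $A_j\to A_{j+1}\to S^-$ lifts. The size of $A_k$ has a computable bound $n$, independent of $u$. (A suitable $\rho$ is found by searching through forests.)

Choose $F\onto A_k$. Let $Z_i$ consist of the subspace $\D(A_k)$ of $\D(F)$ and all points of $\D(F)$ whose sorts have at most $i$ elements. Then $\E(Z_0)=A_k$ and $\E(Z_k)=F$, and Proposition~\ref{prop:attach} applies to each inclusion $Z_i\subseteq Z_{i+1}$.

We claim that $A_{k-i}\to A_k$ factors through $\E(Z_i)\onto A_k$. This is trivial for $i=0$. Suppose that $\varphi\colon A_{k-i}\to\E(Z_i)$ is such a factorisation, with $i<k$. For each homomorphism $g_r$ given by Proposition~\ref{prop:attach}, the composite of $A_{k-i-1}\to A_{k-i}$ with $g_r\varphi$ lifts. These lifts, together with $\varphi$, define the required map $A_{k-i-1}\to\E(Z_{i+1})$. Taking $i=k$ shows that $u$ factors through $F$.
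\end{proof}

\section{Nullary unification problems}\label{sec:null}

In this section, fix a critical $S$ and a shape $Y$ for $S$. We first construct an algebra whose unifiers correspond to marked algebras that do not force $S$.

Take a finite free algebra $Q$ and a surjection $\pi\colon Q\onto S^-$ such that each element of $S^-$ is the image of at least $k$ free generators. Call a homomorphism $\varphi\colon Q\to B$ \emph{good} if $\ker\varphi\not\subseteq\ker\ell$ for every lift $\ell\colon Q\to S$ of $\pi$. Since $S$ is critical, $\pi$ is good and every such $\ell$ is surjective. By (A1), a pair $(\varphi,\chi)$ of good homomorphisms is good. So the kernels of good homomorphisms form a filter, with least element $\kappa$, say. Put
\[
A_S=Q/\kappa .
\]
The unifiers of $A_S$ are just the good homomorphisms from $Q$ to projective algebras.

For $\varphi\colon Q\to B$, let $B^\varphi$ be the quotient of $B$ by the congruence generated by $\varphi(\ker\pi)$. The map $Q\to B^\varphi$ factors through $\pi$, and this makes $B^\varphi$ a marked algebra. Call $\varphi$ \emph{sound} if it is good and $B^\varphi$ does not force $S$.

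\begin{lem}\label{lem:sound}
Every good $u\colon Q\to P$ with $P$ projective is sound.
\end{lem}
\begin{proof}
Suppose that $C\onto P^u$ and $\ell$ witness that $P^u$ forces $S$. Factor $P\onto P^u$ through $C$ by some $w\colon P\to C$. Then $\ell\circ(\pi,wu)$ is a lift of $\pi$ whose kernel contains $\ker(\pi,u)$. But $(\pi,u)$ is good.
\end{proof}

\begin{lem}\label{lem:extend}
If $\varphi\colon Q\to B$ is sound and $e\colon C\onto B$, then $\varphi=e\psi$ for some sound $\psi\colon Q\to C$.
\end{lem}
\begin{proof}
By \eqref{eq:step}, we may assume that $C=B\times_{R^-}R$, formed along some $g_0\colon B\to R^-$, where $R\in\SI$ and $C\to R$ is surjective. Put $g=g_0\varphi$. We first find a good lift $\chi\colon Q\to R$ of $g$.

\emph{Case 1: $g$ does not factor through $\pi$.} Let $\chi$ be any lift. Suppose that a lift $\ell$ of $\pi$ has the form $m\chi$, with $m\colon\chi(Q)\onto S$. As $\varphi$ is good, $\ell$ does not factor through $g$. So $\ker m$ does not contain the restriction of $\mu_R$. By (A3), $m$ is an isomorphism and carries this restriction to $\mu_S$. Hence $\ker g=\ker\partial\ell=\ker\pi$, a contradiction.

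\emph{Case 2: $g$ factors through $\pi$.} Then $g_0$ factors through $B^\varphi$. Put $C_1=B^\varphi\times_{R^-}R$, so that $C_1\onto B^\varphi$ and
\[
S^-\times_{B^\varphi}C_1\cong S^-\times_{R^-}R .
\]
The fibres of this algebra over $S^-$ have at most $k$ elements. So we can define $\chi$ on the free generators in such a way that $(\pi,\chi)$ maps $Q$ onto it. If a lift of $\pi$ factored through $\chi$, it would induce a homomorphism witnessing that $B^\varphi$ forces $S$. Hence $\chi$ is good.

In both cases, $\psi=(\varphi,\chi)\colon Q\to C$ is good. Let $\Theta$ be the congruence generated by $\psi(\ker\pi)$, let $\alpha=\ker e$, and let $\eta=\ker(C\to R)$. Then $\alpha\wedge\eta=0$ and $C/(\Theta\vee\alpha)=B^\varphi$.

If $\chi$ does not factor through $\pi$, then $\Theta\not\subseteq\eta$. So $\Theta\vee\eta$ contains the preimage of $\mu_R$, and hence contains $\alpha$. Distributivity gives $\alpha\subseteq\Theta$. Thus $C^\psi\cong B^\varphi$, and $\psi$ is sound.

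If $\chi$ factors through $\pi$, then we are in Case~2 and $\Theta\subseteq\eta$. So $(\Theta\vee\alpha)\wedge\eta=\Theta$, that is, $C^\psi\cong C_1$. As $(\pi,\chi)$ is onto $S^-\times_{B^\varphi}C_1$, the projection of this algebra to $S^-$ is bijective. It follows that $S^-\times_{C_1}C_2=S^-\times_{B^\varphi}C_2$ for every $C_2\onto C_1$. So $C_1$ does not force $S$, and again $\psi$ is sound.
\end{proof}

Let $H$ be a marked algebra. An \emph{$H$-colouring} of a space $X$ over $Y$ is a marked homomorphism $H\to\E(X)$. Equivalently, it assigns to each point $x$ a homomorphism $c_x$ from $H$ to the sort of $x$. We require that $c_{fx}=fc_x$, and that $c_x$, composed with the marking, is evaluation at the image of $x$ in $Y$. Colourings restrict to subspaces. We say that $H$ is \emph{local} if a space over $Y$ is $H$-colourable whenever all of its small subspaces are.

\begin{prop}\label{prop:local}
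If $u\colon Q\to P$ is a maximal unifier of $A_S$, then $P^u$ is local.
\end{prop}
\begin{proof}
Put $H=P^u$. Let $p\colon X\to Y$ be a space over $Y$ whose small subspaces are $H$-colourable. The map
\[
\varphi=(u,\E(p)\pi)\colon Q\to P\times\E(X)
\]
is good, and $(P\times\E(X))^\varphi=H\times\E(X)$ by (A1).

Suppose that this algebra forces $S$. By Lemma~\ref{lem:force}(b), (A1), and Proposition~\ref{prop:small}, so does $H_0\times\E(X_0)$, for some quotient $H_0$ of $H$ and some small subspace $X_0$ of $X$. A colouring of $X_0$ yields a marked homomorphism $H\to H_0\times\E(X_0)$. So $H$ forces $S$, contrary to Lemma~\ref{lem:sound}.

Hence $\varphi$ is sound. Choose a free algebra $P'$ with $P'\onto P\times\E(X)$. Lemma~\ref{lem:extend} gives a unifier $v\colon Q\to P'$ through which $\varphi$ factors, and so $v$ is more general than $u$. By maximality, $v=wu$ for some $w$. The composite $P\xrightarrow{w}P'\to\E(X)$ takes $u$ to $\E(p)\pi$. It therefore induces an $H$-colouring of $X$.
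\end{proof}

We now use a theorem of Erd\H os and Hajnal~\cite{EH66}. For all $r\geq2$ and $c$, there is a finite $r$-uniform hypergraph with no cycles of length at most $k$, such that every colouring of its vertices with $c$ colours has a monochromatic edge.

\begin{prop}\label{prop:tree}
If $H$ is local and every forest over $Y$ is $H$-colourable, then $Y$ is $H$-colourable.
\end{prop}
\begin{proof}
For a subspace $W$ of $Y$ and a forest $q\colon T\to Y$, let $T_W$ be the space over $Y$ obtained from the disjoint union of $T$ and $W$ by identifying each $t\in q^{-1}(W)$ with $q(t)$. We show by induction on $|W|$ that every $T_W$ is colourable. For $W=\emptyset$ this is the hypothesis, and for $W=Y$ it is the conclusion.

Let $W'$ be obtained from $W$ by adding the orbit of a point $y$ whose proper images lie in $W$, and assume the claim for $W$. Let $T$ be a forest over $Y$, and let $y_1,\dots,y_r$ be its points over $y$. Adding disjoint components to $T$, we may assume that $r\geq2$. In $T_W$ we have $fy_i=fy$ for every non-injective arrow $f$, and $T_{W'}$ arises from $T_W$ by identifying $\alpha y_1,\dots,\alpha y_r$ for each automorphism $\alpha$. So it suffices to colour $T_W$ with all the $y_i$ receiving the same colour.

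Take a hypergraph as above, with $c$ the number of homomorphisms from $H$ to the sort of $y$. For each edge, take a copy of $T_W$ and match its points $y_1,\dots,y_r$ with the vertices of that edge. Identify all copies of $W$. Also identify points matched with the same vertex, together with their corresponding images under automorphisms. This gives a space $X$ over $Y$.

A small subspace of $X$ lies in the union of at most $k$ copies of $T_W$. The corresponding edges contain no cycle, so they can be ordered with each meeting the union of its predecessors in at most one vertex. Gluing copies of $T$ in this pattern gives a forest $T'$ over $Y$, and the union in question is $T'_W$. By the induction hypothesis it is colourable.

As $H$ is local, $X$ is colourable. Some edge is monochromatic, and the colouring of its copy of $T_W$ is as required.
\end{proof}

\begin{prop}\label{prop:null}
Suppose that $\E(T)$ does not force $S$ for any forest $T$ over $Y$. Then $A_S$ has no minimal complete set of unifiers.
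\end{prop}
\begin{proof}
Taking a disjoint union, choose a forest $q\colon T\to Y$ that contains a copy of every member of $\K(Y)$. The map $\E(q)\pi\colon Q\to\E(T)$ is sound. By Lemma~\ref{lem:extend}, it factors through a unifier $u_0$ of $A_S$.

If there is a minimal complete set, then some maximal unifier $u\colon Q\to P$ is more general than $u_0$. Put $H=P^u$. Since $\E(q)\pi$ factors through $u$, the forest $T$ is $H$-colourable, and hence so is every member of $\K(Y)$. By Proposition~\ref{prop:local}, every forest over $Y$ is $H$-colourable, and then so is $Y$, by Proposition~\ref{prop:tree}. We thus have a marked homomorphism $H\to S^-$. By Lemma~\ref{lem:force}(a), $H$ forces $S$, contradicting Lemma~\ref{lem:sound}.
\end{proof}

\section{The Forest Method}\label{sec:method}

We can now assemble the classification. Here a one-element algebra counts as directly indecomposable.

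\begin{thm}\label{thm:main}
Let $\M$ be a non-trivial finite algebra in a finite language such that $\V=\HSP(\M)$ is arithmetical and has the congruence extension property.
\begin{enumerate}
\item[\rm(a)] If the forest condition fails, then $\V$ is nullary.
\item[\rm(b)] If it holds, and $S^-$ is directly indecomposable for every critical $S$, then $\V$ is unitary.
\item[\rm(c)] In the remaining case, $\V$ is finitary.
\end{enumerate}
In particular, $\V$ is not infinitary, and its unification type is computable from $\M$.
\end{thm}
\begin{proof}
Part (a) is Proposition~\ref{prop:null}. If the forest condition holds, then every algebra has a finite complete set of unifiers, by Proposition~\ref{prop:finite}.

In case (b), let $P_1,P_2$ be projective and let $S$ be critical. By (A1), any surjection $P_1\times P_2\onto S^-$ factors through a projection, and therefore lifts. So $P_1\times P_2$ is projective. The members of a non-empty finite complete set can thus be combined into a single most general unifier.

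In case (c), let $S$ be critical with $S^-=B_1\times B_2$, both factors being non-trivial. Choose free algebras $P_i\onto B_i$ and put $A=P_1\times P_2$. If some unifier of $A$ were more general than both projections, then $A$ would be a retract of a projective algebra. So $A\onto S^-$ would lift to a surjection $A\onto S$. By (A1), this lift would factor through a projection, and hence so would $A\onto S^-$, which is false. Thus $\V$ is not unitary.

The procedure below computes the type. Its steps are effective by Lemma~\ref{lem:force} and Proposition~\ref{prop:compute}.
\end{proof}

\begin{center}
\begin{tabular}{ll}
\hline
\multicolumn{2}{c}{Forest Method}\\
\hline
0.&\texttt{Compute $\SI$, its arrows, and its critical members.}\\
1.&\texttt{List the shapes $Y$ for each critical $S$.}\\
2.&\texttt{Compute $\K(Y)$ for each shape.}\\
3.&\texttt{If for some $Y$ no $\E(K)$, $K\in\K(Y)$, forces $S$, output nullary.}\\
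4.&\texttt{Otherwise output unitary if $S^-$ is directly indecomposable}\\
&\texttt{for every critical $S$, and finitary if not.}\\
\hline
\end{tabular}
\end{center}
\medskip

If the method stops at Step~3, then $A_S$ is an explicit nullary problem. Otherwise, Proposition~\ref{prop:finite} computes complete sets of unifiers. Note that a shape which is itself a forest needs no further attention, since $\E(Y)=S^-$ forces $S$.

\begin{Hex}
The fork is a frame of both the logic of $G_2$ and the logic of $G_3$, and so is $G_3$. In both, therefore, the base of $G_3$ has a shape $Y$ in which the non-maximal orbit has the fork as its sort. For any forest $T$ over $Y$, each non-maximal point of $|T|$ lies below two maximal points.

In the logic of $G_3$, the rooted frames of depth three are $G_3$ and the three-element chain. In their bases, no point lies below two maximal points. So $(*)$ fails for every $T$, and the logic is nullary.

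In the logic of $G_2$, the base of $G_2$ itself provides a forest over $Y$ satisfying $(*)$. The critical frames are the one-point frame, the fork, $G_2$, and $G_3$, and all their other shapes are forests. The base of the fork is disconnected, so the logic is finitary.
\end{Hex}

\section{Case studies}\label{sec:cases}

The forest condition can often be checked for an infinite family at once. Table~\ref{tab} collects the three families treated below.

\begin{table}[ht]
\begin{tabular}{ll}
Tabular logics&Type\\
\hline
logics of commutative residuated chains&unitary\\
polymodal logics of height at most two&unitary or finitary\\
logics of trees&finitary\\
logics of connected graphs with a cycle&nullary
\end{tabular}
\medskip
\caption{Case studies}\label{tab}
\end{table}

\begin{Lex}
Suppose that the congruences of each member of $\SI$ form a chain. Two arrows with the same domain and codomain then have the same kernel, and so differ by an automorphism. As automorphisms act freely, each point of a space generates a copy of $\D(S)$, where $S$ is its sort. Its proper images, if there are any, are generated by one point, since $S^-$ is subdirectly irreducible or trivial. Adding one orbit at a time shows that every space is a forest. Each $S^-$ is also directly indecomposable, so $\V$ is unitary.

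This applies to every variety generated by finitely many finite commutative residuated chains. It also recovers the unitary type of finitely generated discriminator varieties, a case of~\cite{Bur92}, and of the modal logics $\mathsf{Alt}_1+\Box^d\bot$~\cite{BGRT}.
\end{Lex}

\begin{Mex}
Consider a tabular polymodal logic whose frames have no chain of three strongly connected components. Each $S^-$ is then a product of simple algebras. Let $y$ be a point of a shape for $S$, with sort $S'$, and let $R$ be the image of $\ev_y$. By Proposition~\ref{prop:attach}, $R$ is a union of $\mu_{S'}$-classes, and in a modal algebra these classes are all non-trivial. So $R$ is subdirectly irreducible, by (A3). Being a quotient of $S^-$, it is simple. Hence $\partial(R)$ is trivial, and $S'$ is simple. Every shape is therefore a disjoint union of spaces $\D(S')$, and the logic is unitary or finitary.
\end{Mex}

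\begin{Gex}
Let $\Gamma$ be a finite connected graph with at least one edge, allowing parallel edges but not loops. Regard $\Gamma$ as a poset in which each edge lies below its two ends. Let $L_\Gamma$ be the intermediate logic of the frame obtained by adding a root to $\Gamma$. We claim that $L_\Gamma$ is finitary if $\Gamma$ is a tree, and nullary otherwise. The cases of a path with two edges and of two parallel edges are the frames $\mathfrak C_5$ and $\mathfrak Y_3$ of~\cite{DKW}.

Since $\Gamma$ is connected, the rooted frames of depth two are the fork and the two-element chain. The bases of those of depth three are p-morphic images of $\Gamma$. The fork shows that $L_\Gamma$ is not unitary, and shapes for frames of depth at most two are forests.

Suppose that $\Gamma$ is a tree. Let $Y$ be a shape for a critical frame of depth three, and let $p\colon\Gamma\onto|Y|$ be a p-morphism. For each edge $e$, take a copy of $\D(S')$, where $S'$ is the sort of $p(e)$, and map its generator into the orbit $p(e)$. Assign the ends of $e$ to the maximal points of this copy in accordance with $p$. Gluing the copies along the vertices of $\Gamma$ gives a forest $T$ over $Y$, and $p$ factors through $|T|$. So $(*)$ holds.

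Suppose instead that $\Gamma$ has a cycle. Take $Y=\D(S^-)$, where $S$ corresponds to the generating frame, which is critical. For a forest $T$ over $Y$, the poset $|T|$ is a graph without cycles. No base has more points than $\Gamma$, so $(*)$ would embed $\Gamma$ in $|T|$. This is impossible, and $L_\Gamma$ is nullary.
\end{Gex}

\section{Concluding remarks}

The forest condition accounts for the irregular behaviour of unification in tabular logics. Enlarging the class of frames supplies new witnesses for forcing, which helps the condition to hold. It also supplies new sorts, and hence new shapes, which may make it fail. We have not tried to optimise the Forest Method, and its exact complexity remains to be determined.

Our hypotheses mark the limits of what has been proved. Permutability reduces projectivity to the one-step liftings \eqref{eq:step}, so the method does not apply to De Morgan algebras or the other case studies of~\cite{CFMP}. Congruence extension is needed in particular for Case~1 of Lemma~\ref{lem:extend}, and we do not know whether the theorem holds without it. Finally, the bound $k$ is used both to control the size of test spaces and to apply the theorem of Erd\H os and Hajnal. We therefore leave untouched the conjecture of~\cite{DKW} that no intermediate logic, tabular or not, is infinitary.

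\begin{thebibliography}{99}
\bibitem{BGRT} P. Balbiani, \c C. Gencer, M. Rostamigiv, and T. Tinchev, \emph{About the unification types of the modal logics determined by classes of deterministic frames}, arXiv:2004.07904.
\bibitem{Bur92} S. Burris, \emph{Discriminator varieties and symbolic computation}, J. Symbolic Comput. 13 (1992), 175--207.
\bibitem{BS81} S. Burris and H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.
\bibitem{CFMP} L. M. Cabrer, B. Freisberg, G. Metcalfe, and H. A. Priestley, \emph{Checking admissibility using natural dualities}, ACM Trans. Comput. Log. 20 (2019).
\bibitem{CD98} D. M. Clark and B. A. Davey, \emph{Natural Dualities for the Working Algebraist}, Cambridge University Press, 1998.
\bibitem{DKW22} W. Dzik, S. Kost, and P. Wojtylak, \emph{Finitary unification in locally tabular modal logics characterized}, Ann. Pure Appl. Logic 173 (2022).
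\bibitem{DKW} W. Dzik, S. Kost, and P. Wojtylak, \emph{Unification types and union splittings in intermediate logics}, arXiv:2205.10644.
\bibitem{EH66} P. Erd\H os and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.
\bibitem{FV98} T. Feder and M. Y. Vardi, \emph{The computational structure of monotone monadic SNP and constraint satisfaction}, SIAM J. Comput. 28 (1998), 57--104.
\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski, and H. Ono, \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}, Elsevier, 2007.
\bibitem{Ghi97} S. Ghilardi, \emph{Unification through projectivity}, J. Logic Comput. 7 (1997), 733--752.
\bibitem{Ghi99} S. Ghilardi, \emph{Unification in intuitionistic logic}, J. Symbolic Logic 64 (1999), 859--880.
\bibitem{Ghi00} S. Ghilardi, \emph{Best solving modal equations}, Ann. Pure Appl. Logic 102 (2000), 183--198.
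\bibitem{Ghi04} S. Ghilardi, \emph{Unification, finite duality and projectivity in varieties of Heyting algebras}, Ann. Pure Appl. Logic 127 (2004), 99--115.
\bibitem{GS04} S. Ghilardi and L. Sacchetti, \emph{Filtering unification and most general unifiers in modal logic}, J. Symbolic Logic 69 (2004), 879--906.
\bibitem{Jer15} E. Je\v r\'abek, \emph{Blending margins: the modal logic K has nullary unification type}, J. Logic Comput. 25 (2015), 1231--1240.
\bibitem{KP01} K. Kaarli and A. F. Pixley, \emph{Polynomial Completeness in Algebraic Systems}, Chapman \& Hall/CRC, 2001.
\bibitem{NT00} J. Ne\v set\v ril and C. Tardif, \emph{Duality theorems for finite structures (characterising gaps and good characterisations)}, J. Combin. Theory Ser. B 80 (2000), 80--97.
\end{thebibliography}

\end{document}
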